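\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bP}{\mathrm{bP}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{TQFTs, the Milnor sphere, and $E_8$ modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gripaios and Randal-Williams proved that topological quantum field theories (TQFTs) are blind to connected sum with a $(4k-1)$-dimensional homotopy sphere that bounds a parallelisable manifold. We deduce this from the fact that the $E_8$ form is hyperbolic modulo every integer. The argument covers all the target categories and tangential structures of the original, and needs neither Deligne's theorem on central extensions nor the calculation of any mapping class group.
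\end{abstract}

\maketitle

How much of a smooth structure does a topological quantum field theory (TQFT) remember? Reutter \cite{Reu} showed that semisimple theories miss the exotic structures on closed oriented 4-manifolds. In higher dimensions Reutter and Schommer-Pries \cite{RSP} found semisimple theories that detect certain exotic spheres, and asked whether all exotic spheres can be detected. Gripaios and Randal-Williams \cite{GRW} showed that they cannot: for a large class of targets and every tangential structure, no TQFT detects the group $\bP_{4k}$ of homotopy $(4k-1)$-spheres bounding parallelisable manifolds.

Their proof rests on the theorem that $\bP_{4k}$ lies in every finite index subgroup of the mapping class group of $\#_g S^{2k-1}\times S^{2k-1}$ for $g,k\geq 2$ \cite{KRW,KKM}. That theorem combines the description of this group by Kreck and Krannich \cite{Kre,Kra} with Deligne's theorem \cite{Del} on central extensions of $\mathrm{Sp}_{2g}(\bZ)$. General tangential structures require a further analysis of framed mapping class groups, using smoothing theory and the stable homology of moduli spaces of manifolds.

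Here we give a direct proof. The idea is that the value of a TQFT on the boundary of a plumbing, once reduced to a finite field, is a periodic function of the intersection matrix. The group $\bP_{4k}$ is generated by the boundary of the $E_8$ plumbing. But modulo any integer the $E_8$ form is equivalent to a hyperbolic form, and a hyperbolic plumbing has the standard sphere as its boundary.

The topology involved is classical handle theory, and is carried out in the Appendix. For theories valued in vector spaces the rest is elementary algebra; for abstract targets we also use the congruence subgroup property of $\SL_8(\bZ)$. We start with the former case, which is \cite[Theorem 1]{GRW}. The general one is Theorem~\ref{thm:general} below.

\begin{theorem}\label{thm:vect}
Let $\Bbbk$ be a field, $F:\cat{Bord}^{SO}_{4k-1}\to\cat{Vect}_\Bbbk$ a TQFT, and $\Sigma\in\bP_{4k}$. Then $F(M\#\Sigma)=F(M)$ for every nonempty oriented bordism $M:P\leadsto Q$, wherever the connected sum is formed.
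\end{theorem}

If $k=1$ then $\Sigma$ is standard by the Poincar\'e conjecture and there is nothing to prove, here or later. So put $d=4k-1=2n+1$, with $n\geq3$ odd. Let $V_g\subset\bR^d$ be a disc with $g$ unknotted, unlinked $n$-handles attached. Its boundary $W_g\cong\#_g S^n\times S^n$ inherits a framing of $TW_g\oplus\bR$ from $\bR^d$. We work in the category of stably framed $d$-dimensional bordisms, although for Theorem~\ref{thm:vect} only their orientations matter. Structures on bordisms are always taken up to homotopy relative to the boundary.

A \emph{form} is a homogeneous quadratic polynomial with integer coefficients. Equivalently it is $q_A(x)=\frac12\,x\cdot Ax$ for an \emph{even} matrix $A$, meaning a symmetric integer matrix with even diagonal. Let $E$ be the Gram matrix of the $E_8$ lattice, and $H$ the block sum of four copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Both are even, of determinant $1$. Surgery on a tangle with prescribed linking matrix gives the following, which is proved in the Appendix.

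\begin{proposition}\label{prop:rules}
To each form $q(x,y,t)$ in \emph{incoming} variables $x\in\bZ^a$, \emph{outgoing} variables $y\in\bZ^b$ and \emph{internal} variables $t\in\bZ^m$ one can assign a simply-connected stably framed bordism $\br q:W_a\leadsto W_b$, so that these rules hold.
\begin{enumerate}[(R1)]
\item $\br{q'(y,z,t')}\circ\br{q(x,y,t)}=\br{q+q'}$, where $y$ is internal on the right.
\item $\br q$ is unchanged by a substitution $t\mapsto Ut+Cx+C'y$, where $U\in\GL_m(\bZ)$ and $C,C'$ are integer matrices.
\item $\br{q+ss'}=\br q$ for new internal variables $s,s'\in\bZ$.
\item For new internal variables $s\in\bZ^8$, the oriented bordism underlying $\br{q+q_E(s)}$ is $\br q\#\Sigma_E$, where $\Sigma_E$ generates the finite cyclic group $\bP_{4k}$.
\item For $x,y,t\in\bZ^g$, the bordism $\br{t\cdot(y-x)}$ is the identity of $W_g$.
\end{enumerate}
\end{proposition}

One may think of $\br q$ as the operator with kernel $\int e^{iq(x,y,t)}\,dt$. The construction is a high-dimensional version of the tangle presentations of 3-dimensional bordisms (see Kerler \cite{Ker}), with knot theory replaced by linking numbers as in Wall \cite{Wall}. We take from \cite{KKM,GRW} the strategy of cutting along $W_g$ and passing to finite quotients, and from Mal'cev \cite{Mal} the reduction to finite fields. Matrices that are equivalent modulo every integer were used by Funar \cite{Fun} to find torus bundles with the same Turaev--Viro invariants. Our arithmetic input is the following standard fact.

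\begin{lemma}\label{lem:E8}
For every $N\geq1$ there is a $U\in\SL_8(\bZ)$ with $U^TEU\equiv H \pmod N$.
\end{lemma}

\begin{proof}
Work first over the $p$-adic integers $\bZ_p$. A form of rank at least $3$ has a nontrivial zero modulo $p$. If its matrix is invertible then Hensel's lemma lifts this to a primitive zero, which lies in a hyperbolic plane that splits off. Splitting three planes from $E$ leaves a binary form whose discriminant is the square of a unit. This factors over $\bQ_p$, so it has a primitive zero and is hyperbolic too. Hence $U_p^TEU_p=H$ for some $U_p\in\GL_8(\bZ_p)$. Then $\det U_p=\pm1$, and by swapping the first two columns if necessary we make it $1$. Now use the Chinese remainder theorem and the surjectivity of $\SL_8(\bZ)\to\SL_8(\bZ/N)$.
\end{proof}

From now on $x$ is incoming, $y$ is outgoing, and all other variables are internal. Rules (R2) and (R3) let us eliminate variables: if $t,u\in\bZ^g$, the form $f$ does not involve $t$, and $L$ is an integral linear function of the variables other than $t$ and $u$, then
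\begin{equation}\label{eq:delta}
\br{f\pm t\cdot(u-L)}=\br{f|_{u=L}}.
\end{equation}
Indeed, the substitution $u\mapsto u+L$ turns the form on the left into $f|_{u=L}+u\cdot(L'\pm t)$, with $L'$ linear and not involving $t$. A substitution in $t$ turns the last term into $u\cdot t$, which (R3) removes.

For an even $8\times8$ matrix $A$ define $S(A)=\br{q_A(x)+t\cdot(y-x)}:W_8\leadsto W_8$. By (R1) and \eqref{eq:delta},
\begin{equation}\label{eq:S}
\br q\circ S(A)=\br{q+q_A(x)}\qquad\text{and}\qquad S(A)\circ\br q=\br{q+q_A(y)}.
\end{equation}
Together with (R5), this shows that $S$ is a homomorphism from the additive group of even matrices, which is $\bZ^{36}$, to $\Aut(W_8)$.

\begin{proof}[Proof of Theorem \ref{thm:vect}]
By (R4) and (R5), the bordism
$$\psi_g=\br{t\cdot(y-x)+q_E(s)}:W_g\leadsto W_g$$
has underlying oriented bordism $(W_g\times[0,1])\#\Sigma_E$. Write $\Sigma=j\Sigma_E$ with $j\geq0$. Placing $V_g$ inside the disc at which the connected sum is formed, we factor $M$ as
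\begin{equation}\label{eq:cut}
P\overset{\Id\sqcup V_g}{\leadsto}P\sqcup W_g\leadsto Q.
\end{equation}
Inserting $\Id\sqcup\psi_g^j$ in the middle gives $M\#\Sigma$. So it suffices to show that $F(\psi_g)=\Id$ for one value of $g$.

We take $g=0$. Let $\alpha:W_0\leadsto W_8$ and $\beta:W_8\leadsto W_0$ be given by the zero forms with no internal variables. Then $\beta\circ S(A)\circ\alpha=\br{q_A(s)}$, which is $\psi_0$ for $A=U^TEU$ with $U\in\SL_8(\bZ)$, and is the identity for $A=H$.

The vector spaces $F(W_0)$ and $F(W_8)$ are dualisable, so have finite bases. Let $R\subset\Bbbk$ be the subring generated by the matrix entries of $F(\alpha)$, $F(\beta)$ and all the $F(S(A))$. It is a finitely generated domain, since $S$ is a homomorphism out of $\bZ^{36}$. By the Nullstellensatz its maximal ideals have finite index and intersect in zero. For such an ideal $\mathfrak m$, the map $A\mapsto F(S(A))\bmod\mathfrak m$ is a homomorphism to a finite group, so for some $N$ it depends only on $A$ modulo $N$. Lemma~\ref{lem:E8} now gives $F(\psi_0)\equiv\Id\pmod{\mathfrak m}$. This holds for every $\mathfrak m$, so $F(\psi_0)=\Id$.
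\end{proof}

We now extend the argument to the remaining cases treated in \cite{GRW}.

\section*{Well-rounded targets}

A group is \emph{residually finite} if its finite index subgroups intersect trivially. Following \cite{GRW}, call a symmetric monoidal category \emph{well-rounded} if every finitely generated group of automorphisms of a dualisable object is residually finite. The examples given there include graded modules, quasicoherent sheaves, and the derived category of a field.

In such a target there need be no matrix entries to reduce, so we run the argument inside a group. We use the classical theorem of Mennicke \cite{Men} and Bass--Lazard--Serre \cite{BLS}: \emph{for $r\geq3$, every homomorphism from $\SL_r(\bZ)$ to a finite group factors through $\SL_r(\bZ/N)$ for some $N$.}

\begin{theorem}\label{thm:group}
There is a finitely generated group $G$ of automorphisms of $W_8$, in the stably framed bordism category, such that $\psi_8$ belongs to every finite index subgroup of $G$.
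\end{theorem}

\begin{proof}
For $x,y,t\in\bZ^8$ and $U\in\SL_8(\bZ)$ put
$$J=\br{x\cdot y}\qquad\text{and}\qquad D(U)=\br{t\cdot(y-Ux)}.$$
By (R1), (R2) and (R5), $J$ has inverse $\br{-x\cdot y}$. By \eqref{eq:delta} we have $\br q\circ D(U)=\br{q(Ux,y,t)}$, so $D$ is a homomorphism $\SL_8(\bZ)\to\Aut(W_8)$. Let $G$ be generated by $J$ and the images of $S$ and $D$. It is finitely generated because $\bZ^{36}$ and $\SL_8(\bZ)$ are.

Let $A$ be even of determinant $1$, so that $A^{-1}=A^{-1}AA^{-1}$ is even too. By (R1) and \eqref{eq:S},
$$S(A)\,J\,S(A^{-1})\,J\,S(A)=\br{q_A(x)+q_A(y)+t\cdot(x+y)+q_{A^{-1}}(t)}.$$
Complete the square by substituting $t\mapsto A(t-x-y)$. The form becomes
$$q_A(x)+q_A(y)-q_A(x+y)+q_A(t)=-Ax\cdot y+q_A(t),$$
and therefore
\begin{equation}\label{eq:weil}
S(A)\,J\,S(A^{-1})\,J\,S(A)\,D(-A^{-1})=\br{x\cdot y+q_A(t)}.
\end{equation}
The right-hand side is $\psi_8J$ for $A=U^TEU$ with $U\in\SL_8(\bZ)$, and is $J$ for $A=H$. In particular $\psi_8\in G$.

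Let $\pi$ be a homomorphism from $G$ to a finite group. There is an $N$ such that $\pi\circ S$ and $\pi\circ D$ depend only on their arguments modulo $N$; for $D$ this is the theorem just quoted. The image under $\pi$ of the left-hand side of \eqref{eq:weil} then depends only on $A$ modulo $N$. Lemma~\ref{lem:E8} gives $\pi(\psi_8J)=\pi(J)$, so $\pi(\psi_8)=1$. This suffices, since every finite index subgroup contains a normal one.
\end{proof}

Equation \eqref{eq:weil} is modelled on the relation through which Weil \cite{Weil} attaches an index to a quadratic form, with $J$ in the role of the Fourier transform.

It follows that Theorem~\ref{thm:vect} holds for any well-rounded target. The object $F(W_8)$ is dualisable, so $F(G)\leq\Aut(F(W_8))$ is residually finite, and hence $F(\psi_8)=\Id$.

\section*{General tangential structures}

Given $\theta:B\to B\mathrm{O}(d)$, a $\theta$-structure on $M$ is a bundle map $TM\to\theta^*\gamma_d$, where $\gamma_d$ is the universal bundle. The following is the general result, \cite[Theorem 3]{GRW}.

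\begin{theorem}\label{thm:general}
Let $\cat C$ be well-rounded, $F:\cat{Bord}^\theta_{4k-1}\to\cat C$ a TQFT, and $\Sigma\in\bP_{4k}$. Let $(M,\ell_M)$ be a nonempty $\theta$-bordism, and form $M\#\Sigma$ at any disc $D^{4k-1}\subset\mathrm{int}(M)$. Then $M\#\Sigma$ has a $\theta$-structure $\ell$, equal to $\ell_M$ on $M\setminus\mathrm{int}(D^{4k-1})$, such that
$$F(M\#\Sigma,\ell)=F(M,\ell_M).$$
\end{theorem}

On a disc every $\theta$-structure comes from a framing, so all that is missing is a way to pass from stable framings to framings.

\begin{lemma}\label{lem:destab}
Let $Y:W_8\leadsto W_8$ be a simply-connected stably framed bordism. There is an invariant $o(Y)\in\bZ/2$, additive under composition, such that if $o(Y)=0$ then, up to homotopy relative to the boundary, the stable framing comes from exactly one framing of $TY$.
\end{lemma}

\begin{proof}
The stable framing lifts the classifying map of $TY$ to the fibre $\SO/\SO(d)$ of $B\SO(d)\to B\SO$. A framing inducing it amounts to a nullhomotopy of this lift, and one is given on $\partial Y$.

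The $(d+2)$-skeleton of $\SO/\SO(d)$ is $\bR P^{d+2}/\bR P^{d-1}$. As $d$ is odd the $(d+1)$-cell is attached with degree $2$, so $\pi_d=\bZ/2$, and $\pi_{d+1}$ of the $(d+1)$-skeleton is $\bZ/2$. The $(d+2)$-cell is attached nontrivially, because $\mathrm{Sq}^2:H^d\to H^{d+2}$ is multiplication by $\binom d2$, which is odd. So $\pi_{d+1}(\SO/\SO(d))=0$.

The only obstruction to extending the nullhomotopy is thus the primary one, $o(Y)\in H^d(Y,\partial Y;\bZ/2)=\bZ/2$, which is additive. The obstructions to uniqueness lie in $H^{d-1}(Y,\partial Y;\pi_d)\cong H_1(Y;\bZ/2)=0$ and $H^d(Y,\partial Y;\pi_{d+1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
After a homotopy supported in the disc, $\ell_M$ is given on a smaller disc by the standard framing and a fixed isomorphism from $\bR^d$ to a fibre of $\theta^*\gamma_d$. This isomorphism makes every framed bordism a $\theta$-bordism, so we may apply $F$ to framed bordisms.

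Every element of the group $G$ of Theorem~\ref{thm:group} has the form $\br q$, so is simply-connected. Let $G_0$ be the kernel of $o:G\to\bZ/2$. It has finite index, so it is finitely generated and $\psi_8$ lies in all of its finite index subgroups. By Lemma~\ref{lem:destab} each element of $G_0$ has a unique framed lift, and by uniqueness these lifts define a homomorphism to the framed automorphisms of $W_8$. Its composite with $F$ has residually finite image, so the lift $\tilde\psi$ of $\psi_8$ satisfies $F(\tilde\psi)=\Id$.

Now place $V_8$ in the smaller disc and insert $\Id\sqcup\tilde\psi^j$ into \eqref{eq:cut}, where $\Sigma=j\Sigma_E$. The result is $M\#\Sigma$, with a $\theta$-structure that is unchanged outside the disc, and the value of $F$ is the same as before.
\end{proof}

\section*{Extended theories}

Nothing further is needed here. As observed in \cite{GRW}, an extended theory gives an ordinary one on restricting to closed $(d-1)$-manifolds and bordisms between them and passing to homotopy categories. Theorem~\ref{thm:general} applies whenever the resulting target is well-rounded.

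\appendix
\section*{Appendix: Bordisms from quadratic forms}

We construct the bordisms $\br q$ and prove Proposition~\ref{prop:rules}.

\subsection*{Framed tangles}

Attach to $D^d\times\bR$, inside $\bR^d\times\bR$, a small unknotted handle $D^{n+1}\times D^{n+1}$ that is symmetric about $\bR^d\times0$: in local coordinates, a tubular neighbourhood of a round hemisphere. Call it the \emph{standard handle}. The hyperplane $\bR^d\times 0$ cuts it into two \emph{half-handles} $D^{n+1}_\pm\times D^{n+1}$, attached along $S^n_\pm\times D^{n+1}$, and meets it in an $n$-handle attached to $D^d$. We take $V_g$ to be $D^d$ with $g$ copies of this $n$-handle, placed in disjoint balls. The attaching sphere of the $i$th copy bounds a round $n$-disc $\Delta_i\subset S^{d-1}$, and we take the first vector of its normal framing to be a constant direction normal to $\Delta_i$.

Put $Z=S^{d-1}\times[0,1]$. A \emph{tangle} consists of disjoint orientation-preserving embeddings in $Z$ of
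\begin{enumerate}[(i)]
\item $a$ copies of $S^n_+\times D^{n+1}$, ending on $\partial\Delta_1\times0,\dots,\partial\Delta_a\times0$,
\item $b$ copies of $S^n_-\times D^{n+1}$, ending on $\partial\Delta_1\times1,\dots,\partial\Delta_b\times1$, and
\item $m$ copies of $S^n\times D^{n+1}$.
\end{enumerate}
Near their ends they must agree with the attaching maps of the standard half-handles, and elsewhere they must avoid $\partial Z$. Attaching half-handles and handles to $D^d\times[0,1]$ along the tangle gives a $(d+1)$-manifold $X$ with
$$\partial X=V_a\cup Y\cup V_b,$$
where $Y:W_a\leadsto W_b$ is simply-connected because $n\geq 3$. A \emph{framed tangle} is a tangle with an extension to $X$ of the standard stable framing of $V_a\cup(D^d\times[0,1])\cup V_b$. This makes $Y$ a stably framed bordism, which depends only on the isotopy class of the framed tangle relative to $\partial Z$.

The cores of the components are $n$-discs and $n$-spheres. Close each disc to a cycle using the copy of $\Delta_i$ in $\partial Z$ with the same boundary. The linking numbers in $S^{d-1}\times\bR$ between these $a+b+m$ cycles and their push-offs along the first normal vector form the \emph{linking matrix}. It is symmetric because $n$ is odd.

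\begin{lemma}\label{lem:tangles}
Every even matrix of size $a+b+m$ is the linking matrix of a framed tangle, which is unique up to isotopy relative to $\partial Z$.
\end{lemma}

\begin{proof}
We follow the usual argument for links \cite{Wall}, and treat the cores first. Connected sums with meridians realise any off-diagonal entries. For uniqueness, suppose that two systems of cores have the same linking numbers and that their first $j$ components coincide. The complement of those components is $(n-1)$-connected by general position. By the Hurewicz and Thom isomorphisms its $\pi_n$ is free on the meridians, so is detected by linking numbers. The two versions of the next component are therefore homotopic in this complement, relative to the boundary.

The track of a generic homotopy is an immersion of a connected $(n+1)$-manifold in a simply-connected $(2n+2)$-manifold. Add local double points to make the signed count zero, and remove them all by the Whitney trick. This gives a concordance, and concordance implies ambient isotopy in codimension at least $3$, relative to the boundary \cite{Hud}. By induction the two systems of cores are isotopic.

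It remains to choose, separately for each core, a normal framing and a stable framing of its handle or half-handle. There is a choice with self-linking number $0$: taken alone, the core is isotopic to the one used for the standard handle or for one of its halves, and these are framed by $\bR^{d+1}$. The other choices differ from this one by an element of
$$\pi_{n+1}(\SO,\SO(n+1))\cong\pi_{n+1}(\SO/\SO(n+1))\cong\bZ,$$
where we use that $n+1$ is even. A generator changes the normal framing by the clutching function of $TS^{n+1}$, so changes the self-linking number by $\pm\chi(S^{n+1})=\pm2$. Thus each even self-linking number arises from exactly one choice.
\end{proof}

We define $\br q$ to be the bordism $Y$ of the framed tangle whose linking matrix is the matrix of $q$. The variables $x$, $y$ and $t$ label the components of types (i), (ii) and (iii).

\subsection*{Verification of the rules}

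\begin{proof}[Proof of Proposition \ref{prop:rules}]
(R1) Stack the two tangles. This glues the two manifolds $X$ along $V_b$, joining the half-handles there in pairs to form handles, and it composes the bordisms $Y$. Each new sphere is the sum of the two cycles it was made from, since the copies of $\Delta_i$ cancel. Cycles on opposite sides of the interface do not link, so the forms add.

(R2) These substitutions are generated by $t_j\mapsto-t_j$ and $t_j\mapsto t_j\pm v$, where $v$ is any other variable. The first is realised by reflecting both factors of the $j$th handle. The second is realised by sliding the component labelled $v$ over that handle, which replaces it by its connected sum with a parallel copy of the $j$th sphere, suitably oriented. Neither move changes the stably framed manifold $X$ relative to $V_a\sqcup V_b$.

(R3) Form the stably framed interior connected sum of $X$ with $S^{n+1}\times S^{n+1}$. This leaves $Y$ and its stable framing unchanged. It adds to the tangle two spheres, in a separate ball, with linking matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

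(R4) Add a link with matrix $E$ in a separate ball. This forms the boundary connected sum of $X$ with a parallelisable handlebody whose intersection form is unimodular of signature $\pm8$. The boundary of that handlebody is a homotopy sphere $\Sigma_E$, and $Y$ becomes $Y\#\Sigma_E$. By Kervaire and Milnor \cite[\S7]{KM} (see also \cite[Chapter X]{Kos}), for $k\geq2$ the group $\bP_{4k}$ is finite cyclic, generated by any homotopy sphere bounding a parallelisable manifold of signature $\pm8$.

(R5) Let $Y=\br{\pm x\cdot y}$, which is homotopy equivalent to the complement of $2g$ discs in $Z$. By the Thom isomorphism its reduced homology consists of $H_{2n}(Y)\cong H_{2n}(Z)$, generated by either boundary component, and $H_n(Y)$, free on the meridians $\mu_i$ and $\mu_i'$ of the incoming and outgoing discs. The group $H_n$ of the incoming boundary has a basis consisting of the $\mu_i$ and of classes represented in $Y$ by the push-offs of the incoming cycles. The linking matrix says that the latter classes are $\pm\mu'_i$. So the inclusion of the incoming boundary is a homology isomorphism, and likewise for the outgoing one.

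By the $h$-cobordism theorem $Y$ is a product. As a stably framed bordism it is thus given by a diffeomorphism and a homotopy of stable framings, so it is invertible. Hence $\br{t\cdot(y-x)}=\br{x\cdot y}\circ\br{-x\cdot y}$ is invertible. It is also idempotent, by (R1) and \eqref{eq:delta}, and the proof of \eqref{eq:delta} used only (R2) and (R3). An invertible idempotent is the identity.
\end{proof}

\end{document}
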